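\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\FLw}{\mathsf{FL_w}}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\zr}{\mathrm{f}}
\newcommand{\ld}{\backslash}
\newcommand{\rd}{/}
\newcommand{\eq}{\approx}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\res}[1]{|_{#1}}
\newcommand{\sims}{\sim_\sigma}
\newcommand{\simt}{\sim_\tau}
\newcommand{\sees}{\mathrel{\triangleright}}
\newcommand{\Con}{\operatorname{Con}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Interpolation and the Local Deduction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

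\begin{document}

\begin{abstract}
A substructural logic with a local deduction theorem has the deductive interpolation property if and only if its variety of pointed residuated lattices has the amalgamation property. This leaves open whether the equivalence holds for all substructural logics, and whether amalgamation itself forces a local deduction theorem, or, algebraically, the congruence extension property. We answer both questions negatively. First, we show that continuum-many varieties of residuated lattices have the amalgamation property and lack the congruence extension property. We then show that no such variety is semilinear, and that no such variety of pointed residuated lattices validates both weakening rules. Finally, we show that continuum-many varieties of semilinear residuated lattices, one of them generated by a six-element chain, have the deductive interpolation property and lack the amalgamation property.
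\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Since Maksimova's classification of the superintuitionistic logics with interpolation~\cite{Mak77}, the usual algebraic way to prove or refute deductive interpolation for a logic has been to prove or refute the amalgamation property for its variety of algebras. The two tasks are not equally well founded. Amalgamation always yields deductive interpolation, but the known proof of the converse requires the congruence extension property, the algebraic form of a local deduction theorem. Amalgamation by itself corresponds to a different condition on consequence, the Robinson property (see~\cite{Bac75,MMT14,Met25}). Every variety therefore satisfies
\begin{equation}\label{e:hierarchy}
\begin{array}{c}\text{amalgamation and}\\ \text{congruence extension}\end{array}
\Longrightarrow\ \ \text{amalgamation}\ \ \Longrightarrow
\begin{array}{c}\text{deductive}\\ \text{interpolation.}\end{array}
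\end{equation}
For arbitrary varieties neither implication can be reversed: groups and lattices separate the first two conditions, and semigroups the last two.

The situation has been unclear for \emph{substructural logics}, that is, axiomatic extensions of the full Lambek calculus $\FL$, which correspond to varieties of pointed residuated lattices~\cite{GJKO07,MPT23}. The three conditions were studied in this setting by Kihara and Ono~\cite{KO10} and by Metcalfe, Montagna, and Tsinakis~\cite{MMT14}. They coincide in the presence of exchange. The first two also coincide for residually small varieties, by a theorem of Bergman and McKenzie~\cite{BM88}. Non-commutative varieties with amalgamation were found in~\cite{GJM20}, and Fussner, Metcalfe, and Santschi~\cite{FMS23} found continuum-many, but all of these have the congruence extension property. The most obvious candidate without this property, the variety of all residuated lattices, was ruled out by Jipsen and Santschi~\cite{JS25}. To our knowledge, it has remained open whether either implication in~\eqref{e:hierarchy} can be reversed for substructural logics. We show that neither can, even when $\zr\eq\ut$ is assumed. Our first main result concerns the implication on the left.

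\newtheorem*{tA}{Theorem~\ref{t:A}}
\begin{tA}\
\begin{enumerate}
\item Continuum-many varieties of residuated lattices have the amalgamation property and lack the congruence extension property.
\item Continuum-many axiomatic extensions of $\FL$ have the Robinson property and no local deduction theorem.
\end{enumerate}
\end{tA}

Our construction can be compared with that of~\cite{FMS23}. The chains considered there are nested sums, in which each summand acts as the identity on the summands that lie outside it. This has two effects. First, an inner subalgebra carries no information about the outer summands, so a span can be amalgamated by identifying the summands that come from the common subalgebra and inserting the others unchanged. Second, the inner parts of a sum are normal, so congruences extend. Our algebras show an analogue of the first effect but not the second. To a three-element inner chain we attach an outer layer on which it acts as the identity from the right but not from the left, and we allow several copies of the inner chain to share an outer layer. A shared layer ties the congruences of these copies together, yet the subalgebra formed by the inner elements cannot detect it, and it can still be inserted unchanged into an amalgam. This gives one variety with the required properties. We obtain continuum-many by joining it with the varieties of~\cite{FMS23} that encode minimal bi-infinite words.

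Unlike the algebras of~\cite{FMS23}, ours are not semilinear. The next result shows that this is unavoidable, and that Theorem~\ref{t:A} also has no analogue for $\FLw$, the extension of $\FL$ by both weakening rules.

\newtheorem*{tB}{Theorem~\ref{t:B}}
\begin{tB}\
\begin{enumerate}
\item Let $\V$ be a variety of pointed residuated lattices that is semilinear or satisfies $\zr\le x\le\ut$. If $\V$ has the amalgamation property, then it has the congruence extension property.
\item Every axiomatic extension of $\FL$ that is semilinear or extends $\FLw$, and has the Robinson property, has a local deduction theorem.
\end{enumerate}
\end{tB}

The implication on the right of~\eqref{e:hierarchy}, in contrast, cannot be reversed even for semilinear varieties. We characterize deductive interpolation for these varieties in terms of their chains, with no assumption on congruences, and apply the characterization to a chain that has the same one-sided outer layer.

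\newtheorem*{tC}{Theorem~\ref{t:C}}
\begin{tC}\
\begin{enumerate}
\item Continuum-many varieties of semilinear residuated lattices, including one generated by a six-element chain, have the deductive interpolation property and lack the amalgamation property.
\item Continuum-many semilinear axiomatic extensions of $\FL$ have the deductive interpolation property and lack the Robinson property.
\end{enumerate}
\end{tC}

In particular, a failure of amalgamation for a variety of residuated lattices does not by itself refute deductive interpolation. Our examples are not integral, and we do not settle whether deductive interpolation implies the Robinson property for extensions of $\FLw$.

Section~\ref{s:background} recalls the properties in~\eqref{e:hierarchy}. Section~\ref{s:RL} introduces the two finite chains on which our examples are built, and explains how minimal words turn one example into continuum-many. Theorem~\ref{t:A} is proved in Section~\ref{s:AP}, and Theorems~\ref{t:B} and~\ref{t:C} in Section~\ref{s:DIP}.

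\section{Interpolation, amalgamation, and congruence extension}\label{s:background}

We refer to~\cite{BS81} for universal algebra. Let $\V$ be a variety in a language with a constant symbol, and let $\models_\V$ denote its equational consequence relation. We use $\ov{x},\ov{y},\ov{z}$ for disjoint sets of variables, and write, e.g., $\Sigma(\ov{x},\ov{y})$ for a set of equations with variables in $\ov{x}\cup\ov{y}$.

The variety $\V$ has the \emph{deductive interpolation property} if whenever $\Sigma(\ov{x},\ov{y})\models_\V\eps(\ov{y},\ov{z})$, there is a set $\Pi(\ov{y})$ with $\Sigma\models_\V\Pi$ and $\Pi\models_\V\eps$. It has the \emph{Robinson property} if whenever $\Sigma(\ov{x},\ov{y})$ and $\Gamma(\ov{y},\ov{z})$ have the same consequences in the variables $\ov{y}$, every consequence of $\Sigma\cup\Gamma$ in the variables $\ov{y},\ov{z}$ follows from $\Gamma$ alone.

A \emph{span} in $\V$ is a pair of embeddings $i_B\colon\m{A}\to\m{B}$, $i_C\colon\m{A}\to\m{C}$ between members of $\V$. An \emph{amalgam} of the span consists of some $\m{D}\in\V$ and embeddings $j_B\colon\m{B}\to\m{D}$, $j_C\colon\m{C}\to\m{D}$ with $j_Bi_B=j_Ci_C$. The variety $\V$ has the \emph{amalgamation property} if all its spans have amalgams. It has the \emph{congruence extension property} if each congruence of a subalgebra of any $\m{B}\in\V$ is the restriction of a congruence of $\m{B}$.

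\begin{prop}[see~\cite{MMT14,Met25}]\label{p:bridge}
Let $\V$ be a variety.
\begin{enumerate}
\item $\V$ has the amalgamation property if and only if it has the Robinson property.
\item If $\V$ has the amalgamation property, then it has the deductive interpolation property. The converse holds if $\V$ has the congruence extension property.
\end{enumerate}
\end{prop}

Algebraization gives a bijection between axiomatic extensions of $\FL$ and varieties of pointed residuated lattices~\cite{GJKO07}. An extension has the deductive interpolation property or the Robinson property, formulated for formulas, exactly when its variety does. It has a local deduction theorem exactly when its variety has the congruence extension property~\cite{BP91}. By Proposition~\ref{p:bridge}, part~(ii) of each of our main theorems is therefore a translation of part~(i).

Recall that an algebra is \emph{finitely subdirectly irreducible} if its least congruence is meet-irreducible; we include trivial algebras. We need the following step from the proof of J\'onsson's Lemma.

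\begin{lemma}\label{l:jonsson}
Let $\m{A}$ be a subalgebra of an algebra $\m{B}$ in a congruence distributive variety, and let $\Theta\in\Con(\m{A})$ be meet-irreducible. Then there is a meet-irreducible $\Psi\in\Con(\m{B})$ with $\Psi\cap A^2\subseteq\Theta$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, choose $\Psi$ maximal subject to $\Psi\cap A^2\subseteq\Theta$. Meet-irreducible elements of a distributive lattice are meet-prime. So if $\Psi=\Psi_1\cap\Psi_2$, then $\Psi_i\cap A^2\subseteq\Theta$ for some $i$, and $\Psi_i=\Psi$ by maximality.
\end{proof}

\section{Residuated lattices and minimal words}\label{s:RL}

A \emph{residuated lattice} is an algebra $(A,\land,\lor,\cdot,\ld,\rd,\ut)$ with a lattice reduct and a monoid reduct such that
\[
xy\le z\iff y\le x\ld z\iff x\le z\rd y.
\]
A \emph{pointed} residuated lattice has a further constant $\zr$, and we regard residuated lattices as the case $\zr=\ut$. Multiplication binds more tightly than the residuals. An \emph{$\ell$-monoid homomorphism} is a map that preserves $\land$, $\lor$, $\cdot$, and $\ut$. A \emph{chain} is a totally ordered (pointed) residuated lattice, and a variety is \emph{semilinear} if its members are subdirect products of chains.

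We use the following standard facts freely~\cite{GJKO07,MPT23}. A monoid on a complete lattice is residuated if multiplication distributes over all joins on both sides. Residuated lattices are congruence distributive and congruence permutable, and their congruence classes are convex. A congruence relates $u$ and $v$ if and only if it relates both $(u\ld v)\land\ut$ and $(v\ld u)\land\ut$ to $\ut$. The finitely subdirectly irreducible members of a semilinear variety are precisely its chains.

Let $L:=\{\bot<c<d<b<\ut<a\}$, with multiplication given by the table
\[
\begin{array}{c|cccccc}
\cdot & \bot & c & d & b & \ut & a\\ \hline
\bot & \bot & \bot & \bot & \bot & \bot & \bot\\
c & \bot & \bot & \bot & c & c & c\\
d & \bot & \bot & d & d & d & d\\
b & \bot & \bot & d & b & b & b\\
\ut & \bot & c & d & b & \ut & a\\
a & \bot & c & d & b & a & a
\end{array}
\]
Multiplication is associative on $\{\bot,c,d,b\}$. Indeed, $\{d,b\}$ is a semilattice, and a product of three factors involving $\bot$ or $c$ equals $\bot$ under either bracketing, except that $(cb)b=c(bb)=c$. The full table arises by adjoining first $a$ and then $\ut$ as a new identity. Multiplication is order-preserving and $\bot$ is absorbing, so we obtain a residuated chain $\m{L}$. Its elements $x\le\ut$ form van Alten's example of a chain without the congruence extension property~\cite[Example~6.1]{vA05}, reproduced in~\cite{FS24}.

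The submonoid $M:=\{\bot<c<b<\ut<a\}$ likewise gives a residuated chain $\m{M}$, which is not a subalgebra of $\m{L}$. In both chains $x\ld\ut=\ut\rd x$. Writing $x^\star$ for $x\ld\ut$, we have $x^\star=a$ for $x\le b$, $\ut^\star=\ut$, and $a^\star=b$. We think of $L_3:=\{b,\ut,a\}$, the three-element odd Sugihara monoid, as the inner part of these chains, and of $\{\bot,c\}$ as an outer layer. In a nested sum we would have $bc=cb=c$; here $cb=c$ but $bc=\bot$. Let also $L_4:=\{d,b,\ut,a\}$.

\begin{lemma}\label{l:L}\
\begin{enumerate}
\item The subuniverses of $\m{L}$ are $\{\ut\}$, $L_3$, $L_4$, and $L$.
\item The image of a non-injective homomorphism defined on a subalgebra of $\m{L}$ has at most two elements.
\item The partition $\{d\}$, $\{b,\ut,a\}$ is a congruence of $\m{L}_4$ that does not extend to $\m{L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sets $L_3$ and $L_4$ are upward closed submonoids whose least element absorbs all their elements, so they are closed under the residuals. Every non-trivial subuniverse contains $L_3$, being closed under $^\star$. Since $cc=\bot$, $b\ld\bot=c$, and $c\ld\bot=d$, a subuniverse containing $c$ or $\bot$ equals $L$.

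(ii) The kernel relates $\ut$ to some smaller element, hence to $b$ by convexity, and hence to $b^\star=a$. This settles the claim for the proper subalgebras. In $\m{L}$, the kernel also relates $bc=\bot$ to $\ut c=c$, and hence $c\ld\bot=d$ to $c\ld c=a$.

(iii) The algebra $\m{L}_4$ is commutative. In it, $xy=d$ if and only if $d\in\{x,y\}$, and $x\ld y=d$ if and only if $y=d\neq x$. So the partition is a congruence. We saw in~(ii) that a congruence of $\m{L}$ relating $b$ to $\ut$ also relates $d$ to $a$.
\end{proof}

For $S\subseteq\mathbb{Z}$, Galatos~\cite{Gal05} defined an idempotent residuated chain $\m{A}_S$ that encodes the characteristic function $w_S$ of $S$, viewed as a bi-infinite word. Let $\V_S$ be the variety generated by $\m{A}_S$. The word $w_S$ is \emph{minimal} if the set of its finite subwords is minimal among such sets for bi-infinite words. We need only the following facts, of which the last is the main step in the proof of~\cite[Theorem~A]{FMS23}.

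\begin{prop}[\cite{Gal05}; {\cite[Section~4]{FMS23}}]\label{p:words}\
\begin{enumerate}
\item Each $\m{A}_S$ is simple and does not satisfy $x\ld\ut\eq\ut\rd x$.
\item If $w_S$ is minimal, then $\V_S$ is a minimal non-trivial variety, and there are continuum-many varieties of this form.
\item If $w_S$ is minimal, then $\V_S$ has the amalgamation property.
\end{enumerate}
\end{prop}

We combine this with a standard argument for independent varieties (cf.~\cite{JT04}).

\begin{lemma}\label{l:join}
Let $\V$ be a variety of residuated lattices satisfying $x\ld\ut\eq\ut\rd x$. There are continuum-many varieties $\V\lor\V_S$ with $w_S$ minimal. If $\V$ has the amalgamation property or the deductive interpolation property, then each of them has the same property.
\end{lemma}

\begin{proof}
Let $w_S$ be minimal. By Proposition~\ref{p:words}, the variety $\V\cap\V_S$ is trivial. So the congruences determined by $\V$ and $\V_S$ on the free residuated lattice over $\{x,y\}$ join to the greatest congruence. Since they permute, there is a term $t$ such that $t(x,y)\eq x$ holds in $\V$ and $t(x,y)\eq y$ holds in $\V_S$.

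Put $p(x):=t(x,\ut)$ and $q(x):=t(\ut,x)$. Then $p(x)\eq x$ and $q(x)\eq\ut$ hold in $\V$, while $p(x)\eq\ut$ and $q(x)\eq x$ hold in $\V_S$. Checking the relevant equations in the two varieties separately shows that, for each $\m{A}\in\V\lor\V_S$, the maps $p$ and $q$ are endomorphisms with $p[\m{A}]\in\V$ and $q[\m{A}]\in\V_S$, and that $u\mapsto(p(u),q(u))$ is an isomorphism onto $p[\m{A}]\times q[\m{A}]$ with inverse $t$.

Embeddings commute with $p$ and $q$, so a span in $\V\lor\V_S$ is the product of a span in $\V$ and a span in $\V_S$. If $\V$ has the amalgamation property, we can therefore amalgamate the two factors separately.

The decomposition also shows that a consequence holds in $\V\lor\V_S$ if and only if it holds in both $\V$ and $\V_S$. Suppose that $\V$ has the deductive interpolation property; so does $\V_S$, by Proposition~\ref{p:bridge}. If $\Pi_1$ and $\Pi_2$ are interpolants for a given consequence in $\V$ and $\V_S$, respectively, then
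\[
\{p(\alpha)\eq p(\beta)\mid\alpha\eq\beta\in\Pi_1\}\cup\{q(\alpha)\eq q(\beta)\mid\alpha\eq\beta\in\Pi_2\}
\]
is an interpolant in both varieties, and hence in their join.

Finally, suppose that $w_T$ is minimal and $\m{A}_T\in\V\lor\V_S$. Since $\m{A}_T$ is simple and $\m{A}_T\notin\V$, the decomposition gives $\m{A}_T\in\V_S$, so $\V_T=\V_S$. Distinct varieties $\V_S$ therefore have distinct joins with $\V$.
\end{proof}

\section{Amalgamation without congruence extension}\label{s:AP}

This section is devoted to the proof of our first main result.

\begin{mthm}\label{t:A}\
\begin{enumerate}
\item Continuum-many varieties of residuated lattices have the amalgamation property and lack the congruence extension property.
\item Continuum-many axiomatic extensions of $\FL$ have the Robinson property and no local deduction theorem.
\end{enumerate}
\end{mthm}

Throughout the section we calculate in $\m{M}$. Its only non-idempotent element is $c$, and for every $x\in M$,
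\begin{equation}\label{e:M}
cx\ge c\iff x\ge b,\qquad xc\ge c\iff x\ge\ut,\qquad xb\le b,\qquad bx\le b.
\end{equation}
Define $\sigma\colon M\to L_3\subseteq M$ by $\sigma(x):=x\lor b$, and $\tau\colon M\to\{0,1\}$ by $\tau(x):=1$ if and only if $x\ge b$. Both maps are $\ell$-monoid homomorphisms, where multiplication on $\{0,1\}$ is the meet.

A \emph{frame} is a set $N$ with two equivalence relations $\sims$ and $\simt$. Let $N^+$ be the set of functions $u\colon N\to M$ such that $\sigma u$ is constant on each $\sims$-class and $\tau u$ is constant on each $\simt$-class. Informally, each point of $N$ carries a copy of $\m{M}$; points related by $\sims$ share their inner part, and points related by $\simt$ enter the outer layer together. The set $N^+$ contains the constant function $\ut$ and is closed under pointwise products and arbitrary pointwise joins and meets. So it forms a residuated lattice $\m{N}^+$, although its residuals need not be pointwise. Let $\W$ be the variety generated by all algebras $\m{N}^+$.

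\begin{lemma}\label{l:noCEP}
$\W$ does not have the congruence extension property.
\end{lemma}

\begin{proof}
Let $N=\{1,2\}$, with $\sims$ the identity and $\simt$ the total relation. Then $N^+=L_3^2\cup\{\bot,c\}^2$. The set $L_3^2$ is an upward closed submonoid whose least element $(b,b)$ absorbs all its elements, so $\m{L}_3^2$ is a subalgebra of $\m{N}^+$. The kernel of its first projection relates $(\ut,\ut)$ to $(\ut,b)$ but not to $(b,\ut)$.

Consider a congruence of $\m{N}^+$ that relates $(\ut,\ut)$ to $(\ut,b)$. Multiplying on the right by $(c,c)$, we see that it relates $(c,c)$ to $(c,\bot)$. Hence it relates
\[
(c,c)\ld(c,c)=(a,a)\quad\text{to}\quad(c,c)\ld(c,\bot)=(c,c).
\]
By convexity, it relates $(\ut,\ut)$ to $(b,\ut)$.
\end{proof}

To describe the residuals of $\m{N}^+$, we write $(n,\ell)\sees(n',\ell')$, for $n,n'\in N$ and $\ell,\ell'\in M\setminus\{\bot\}$, in the following four cases:
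\begin{itemize}
\item $\ell=\ell'=c$ and $n=n'$;
\item $\ell=\ell'=b$ and $n\simt n'$;
\item $\ell=\ell'\in\{\ut,a\}$ and $n\sims n'$;
\item $\ell\in\{\ut,a\}$, $\ell'=b$, and $n\sims n''\simt n'$ for some $n''\in N$.
\end{itemize}
Let $\gamma$ be the term $\gamma(x):=x^{\star\star}\ld x$.

\begin{lemma}\label{l:residuals}
Let $N$ be a frame, $u,v\in N^+$, $n\in N$, and $\ell\in M\setminus\{\bot\}$.
\begin{enumerate}
\item $\ell\le(u\ld v)(n)$ if and only if $u(n')\ell'\le v(n')$ whenever $(n,\ell)\sees(n',\ell')$. Likewise, $\ell\le(v\rd u)(n)$ if and only if $\ell'u(n')\le v(n')$ whenever $(n,\ell)\sees(n',\ell')$.
\item $(u\ld\ut)(n)=(\ut\rd u)(n)=u(n)^\star$. In particular, $\W$ satisfies $x\ld\ut\eq\ut\rd x$.
\item If $u(n)\le c$, then $\gamma(u)(n)=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\delta(n')$ be the greatest $\ell'$ with $(n,\ell)\sees(n',\ell')$, or $\bot$ if there is none. By the definition of $N^+$, the function $\delta$ is the least member of $N^+$ whose value at $n$ is at least $\ell$. So $\ell\le(u\ld v)(n)$ if and only if $u\delta\le v$, and similarly for $v\rd u$.

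(ii) The function $n\mapsto u(n)^\star$ has values in $L_3$, and its value at $n$ depends only on $\sigma u(n)$. So it belongs to $N^+$. As it is the residual on both sides in $\m{M}^N$, it is also the residual on both sides in $\m{N}^+$.

(iii) By~(ii), $u^{\star\star}(n)=b$. Hence $b\cdot\gamma(u)(n)\le c$, which gives $\gamma(u)(n)\le c$. The reverse inequality follows from~(i), since $bc=\bot$.
\end{proof}

We next show that every member of $\W$ embeds into the algebra of a compact frame. Let $\m{A}$ be a residuated lattice, and give $M^A$ the product topology, with $M$ discrete. We regard each $N\subseteq M^A$ as a frame, where
\[
h\sims h'\ :\Longleftrightarrow\ \sigma h=\sigma h',\qquad h\simt h'\ :\Longleftrightarrow\ \tau h=\tau h'.
\]
Both relations are closed in $M^A\times M^A$. We call $h\in M^A$ \emph{inner} if its values lie in $L_3$, and \emph{outer} otherwise. Note that the inner maps form a single $\simt$-class.

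A \emph{representation} of $\m{A}$ is a closed set $N\subseteq M^A$ that satisfies the following conditions.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item Every $h\in N$ is an $\ell$-monoid homomorphism.
\item If $h\in N$ and $h(u\ld v)<\ell$, then $(h,\ell)\sees(h',\ell')$ in the frame $N$ for some pair $(h',\ell')$ with $h'(u)\ell'\not\le h'(v)$. The same holds with $v\rd u$ in place of $u\ld v$ and $\ell'h'(u)$ in place of $h'(u)\ell'$.
\item Distinct elements of $A$ are separated by some member of $N$.
\end{enumerate}
We call the pair $(h',\ell')$ in~(R2) a \emph{witness}. If $\ell'=b$, then $h'(v)\le c$ by~\eqref{e:M}. Thus,
\begin{equation}\label{e:outer}
\text{if $(h',b)$ is a witness, then every map in the $\simt$-class of $h'$ is outer.}
\end{equation}

For $u\in A$, define $\hat{u}\in N^+$ by $\hat{u}(h):=h(u)$. Condition~(R1) says that $u\mapsto\hat{u}$ is an $\ell$-monoid homomorphism, and so implies $\widehat{u\ld v}\le\hat{u}\ld\hat{v}$ and $\widehat{v\rd u}\le\hat{v}\rd\hat{u}$. By Lemma~\ref{l:residuals}(i), condition~(R2) gives the reverse inequalities. So~(R1) and~(R2) make $u\mapsto\hat{u}$ a homomorphism from $\m{A}$ to $\m{N}^+$, which is injective if~(R3) holds. In particular, by Lemma~\ref{l:residuals}, each member $h$ of a representation satisfies
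\begin{equation}\label{e:terms}
h(u^\star)=h(u)^\star,\qquad h(u)\le c\ \Longrightarrow\ h(\gamma(u))=c.
\end{equation}

\begin{lemma}\label{l:representation}
Every $\m{A}\in\W$ has a representation that contains the constant map $\ut$ and is closed under $h\mapsto\sigma h$.
\end{lemma}

\begin{proof}
The algebra of a disjoint union of frames is the product of their algebras. So we may assume that $\m{A}=\m{B}/\Theta$, where $\m{B}$ is a subalgebra of $\m{K}^+$ for a frame $K$.

We first represent $\m{B}$. Let $N_0\subseteq M^B$ consist of the evaluation maps $u\mapsto u(n)$ for $n\in K$. Points of $K$ related by $\sims$ or $\simt$ have evaluation maps related in the same way, so $N_0$ satisfies (R1)--(R3), by Lemma~\ref{l:residuals}(i). Its closure $N_1$ clearly satisfies~(R1) and~(R3). For~(R2), fix $u$, $v$, and $\ell$. The set of maps $h\in N_1$ that have a witness in $N_1$ is a projection of a closed subset of the compact space $N_1^3$, and is therefore closed. Every $h\in N_1$ with $h(u\ld v)<\ell$ is a limit of members of $N_0$ with the same property, so it belongs to this set. The same argument applies to $v\rd u$. Hence $N_1$ is a representation of $\m{B}$.

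We now pass to the quotient. Define
\[
H:=\{w\in B\mid w\le\ut,\ (w,\ut)\in\Theta\},\qquad N:=\{h\in N_1\mid h(w)=\ut\text{ for all }w\in H\}.
\]
The set $H$ is closed under meets and products. For $w\in H$ and $z\in B$, it also contains $w_z:=w\land(z\ld wz)$. The set $N$ is closed and satisfies~(R1).

To verify~(R2) for $N$, it suffices by~\eqref{e:outer} to show that if $h\in N$ and $h'\in N_1$, and either $h\sims h'$, or $h\simt h'$ with $h'$ outer, then $h'\in N$. The first case is immediate, since $\sigma(x)=\ut$ only for $x=\ut$. In the second case, \eqref{e:terms} provides $z\in B$ with $h'(z)=c$. Let $w\in H$. Since $h(w_z)=\ut$ and $h\simt h'$, we have $h'(w_z)\ge b$. Applying $h'$ to $zw_z\le wz$ gives $c\le h'(w)c$. So $h'(w)\ge\ut$ by~\eqref{e:M}, and hence $h'(w)=\ut$.

It follows that $u\mapsto\hat{u}$ is a homomorphism from $\m{B}$ to $\m{N}^+$. We claim that its kernel is $\Theta$. It maps $H$ to $\ut$, so it suffices to show that $w'\in H$ whenever $w'\le\ut$ and $h(w')=\ut$ for all $h\in N$. For such a $w'$, the closed sets
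\[
\{h\in N_1\mid h(w)=\ut,\ h(w')\neq\ut\}\qquad(w\in H)
\]
are downward directed and have empty intersection. By compactness, the set corresponding to some $w\in H$ is empty. Put $z:=\gamma(w')$. We show that $h(w_z)^2\le h(w')$ for every $h\in N_1$.
\begin{itemize}
\item If $h(w')=\ut$, this holds because $w_z\le\ut$.
\item If $h(w')=b$, then $h(w_z)\le h(w)\le b$, by the choice of $w$.
\item If $h(w')\le c$, then $h(w)\le b$ and $h(z)=c$. So $c\cdot h(w_z)\le h(w)c=\bot$, which gives $h(w_z)\le c$ and $h(w_z)^2=\bot$.
\end{itemize}
By~(R3) for $N_1$, we have $w_z^2\le w'\le\ut$, and so $w'\in H$ by convexity. This proves the claim. The members of $N$ thus factor through $\Theta$ and form a representation of $\m{A}$.

Finally, add to this representation the constant map $\ut$ and all maps $\sigma h$ with $h\in N$. The resulting set is closed, and only~(R2) for the new maps needs checking. For the constant map we must have $\ell=a$, and the pair consisting of this map and $a$ is a witness. For $\sigma h$ we must have $\ell\in\{\ut,a\}$. Since $\sigma h\ge h$ and $\sigma h\sims h$, a witness for $h$ is then also a witness for $\sigma h$.
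\end{proof}

For the next two lemmas, let $\m{A}$ be a common subalgebra of $\m{B},\m{C}\in\W$, and fix representations $N_B$ and $N_C$ as in Lemma~\ref{l:representation}. The following lemma shows that what can be seen from $\m{A}$ in one representation can be matched in the other.

\begin{lemma}\label{l:lifting}
Let $g\in N_B$ and $\varphi:=g\res{A}$.
\begin{enumerate}
\item If $\varphi$ is inner, then $\varphi=h\res{A}$ for some inner $h\in N_C$.
\item If $\varphi$ is outer, then $\varphi=h\res{A}$ for some $h\in N_C$.
\item Let $\varphi$ be outer and $h_0\in N_C$. If $\varphi\simt h_0\res{A}$, then $h$ in~\textup{(ii)} can be chosen with $h\simt h_0$. If $\varphi\sims h_0\res{A}$, then it can be chosen with $h\sims h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\varphi$ is constant, take the constant map. Otherwise, by~\eqref{e:terms}, there is a $z\in A$ with $\varphi(z)=a$. For a finite set $F\subseteq A$, let
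\[
p:=z\land\bigwedge\{u\in F\mid\varphi(u)=a\},\qquad q:=\ut\lor\bigvee\{u\in F\mid\varphi(u)\le\ut\},
\]
omitting empty meets and joins. Then $p\not\le q$, so some $h\in N_C$ satisfies $h(p)>h(q)$, and necessarily $h(p)=a$ and $h(q)=\ut$. By compactness, there is an $h\in N_C$ such that, for all $u\in A$, we have $h(u)=a$ if and only if $\varphi(u)=a$. Applying this to $u^\star$ shows that $h(u)\le b$ if and only if $\varphi(u)=b$. So the inner map $\sigma h\in N_C$ extends $\varphi$.

(ii) By~\eqref{e:terms}, there is a $z\in A$ with $\varphi(z)=c$. For a finite set $F\subseteq A$, now let
\[
p:=z\land\bigwedge\{u\in F\mid\varphi(u)\ge c\},\qquad q:=z^2\lor\bigvee\{u\in F\mid\varphi(u)=\bot\},
\]
and $X_F:=\{h\in N_C\mid h(p)>h(q)\}$. We have $\varphi(p)=c$ and $\varphi(q)=\bot$, so $p\not\le q$ and $X_F\neq\emptyset$. If $h\in X_F$, then $h(z)>h(z)^2$, and therefore
\begin{equation}\label{e:XF}
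h(z)=h(p)=c\quad\text{and}\quad h(q)=\bot.
\end{equation}
The sets $X_F$ are closed and decrease as $F$ grows, so they have a common member $h$. By~\eqref{e:XF}, for all $u\in A$ we have $h(u)\ge c$ if and only if $\varphi(u)\ge c$. Applying this to $zu$ and $uz$ and using~\eqref{e:M}, we obtain the same equivalence with $b$ and with $\ut$ in place of $c$. Finally, $x=a$ if and only if $x^\star<\ut$, and both maps preserve $^\star$. Hence $h\res{A}=\varphi$.

(iii) Since equivalence classes are closed, it suffices to show that each $X_F$ meets the relevant class of $h_0$.

Suppose that $\varphi\simt h_0\res{A}$. From $c\cdot\varphi(p\ld q)\le\varphi(q)=\bot$ we get $\varphi(p\ld q)<b$. As $p\ld q\in A$, also $h_0(p\ld q)<b$. By~(R2), there is an $h\simt h_0$ in $N_C$ with $h(p)b\not\le h(q)$. Then $h(p)>h(q)$, so $h\in X_F$.

Suppose that $\varphi\sims h_0\res{A}$. From $\varphi(q\rd p)\cdot c\le\bot$ we get $\varphi(q\rd p)<\ut$, and hence $h_0(q\rd p)<\ut$. By~(R2), there is a pair $(h,\ell')$ with $(h_0,\ut)\sees(h,\ell')$ and $\ell'h(p)\not\le h(q)$. Since $\ell'\in\{b,\ut\}$, we have $h\in X_F$. By~\eqref{e:XF}, $h(p)=c$, and $bc=\bot$ rules out $\ell'=b$. So $\ell'=\ut$, which means that $h\sims h_0$.
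\end{proof}

The amalgam is a variant of the fibred products of frames that are used for intuitionistic and modal logics~\cite{Mak77,Mar95}. The modification resembles the amalgamation of nested sums: a point of the outer layer that is not seen by $\m{A}$ is carried into the amalgam alone, and is never paired with such a point from the other side.

\begin{lemma}\label{l:amalgam}
The inclusions of $\m{A}$ into $\m{B}$ and $\m{C}$ have an amalgam in $\W$. Hence $\W$ has the amalgamation property.
\end{lemma}

\begin{proof}
Let $N$ consist of the pairs $(g,h)\in N_B\times N_C$ such that $g\res{A}=h\res{A}$ and, if this common restriction is inner, at least one of $g$ and $h$ is inner. We call $h$ a \emph{partner} of $g$ when $(g,h)\in N$. Define $\sims$ and $\simt$ on $N$ componentwise, and put
\[
j_B(u)(g,h):=g(u)\quad(u\in B),\qquad j_C(v)(g,h):=h(v)\quad(v\in C).
\]
These are $\ell$-monoid homomorphisms into $\m{N}^+\in\W$ that agree on $A$. By symmetry, it suffices to prove that $j_B$ is injective and preserves the residuals.

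By Lemma~\ref{l:lifting}(i) and~(ii), every $g\in N_B$ has a partner, and has an inner partner if $g\res{A}$ is inner. So $j_B$ is injective. Now let $(g,h)\in N$ and $g'\in N_B$. We prove two claims.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{If $g\sims g'$, then $g'$ has a partner $h'$ with $h\sims h'$.} If $g'\res{A}$ is outer, apply Lemma~\ref{l:lifting}(iii). If it is inner, take the inner map $h':=\sigma h$, noting that $\sigma h\res{A}=\sigma g\res{A}=\sigma g'\res{A}=g'\res{A}$.
\item \emph{If $g\simt g'$ and $g$ is outer, then $g'$ has a partner $h'$ with $h\simt h'$.} If $g'\res{A}$ is outer, apply Lemma~\ref{l:lifting}(iii). If it is inner, then so is $g\res{A}$. Since $g$ is outer, the definition of $N$ forces $h$ to be inner. Any inner partner $h'$ of $g'$ then satisfies $h\simt h'$.
\end{enumerate}

Since $j_B$ preserves products and the order, $j_B(u\ld v)\le j_B(u)\ld j_B(v)$. For the converse, let $(g,h)\in N$, suppose that $g(u\ld v)<\ell$, and choose a witness $(g',\ell')$ in $N_B$. By the definition of $\sees$, the map $g'$ is reached from $g$ by at most one $\sims$-step followed by at most one $\simt$-step. By~\eqref{e:outer}, the $\simt$-step, if there is one, relates two outer maps. So~(a) and~(b) provide a partner $h'$ of $g'$ such that $((g,h),\ell)\sees((g',h'),\ell')$ in $N$. Since $g'(u)\ell'\not\le g'(v)$, Lemma~\ref{l:residuals}(i) gives $(j_B(u)\ld j_B(v))(g,h)<\ell$. Hence $j_B$ preserves $\ld$. The argument for $\rd$ is identical.
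\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The variety $\W$ satisfies $x\ld\ut\eq\ut\rd x$ and has the amalgamation property, by Lemmas~\ref{l:residuals} and~\ref{l:amalgam}. So Lemma~\ref{l:join} yields continuum-many varieties $\W\lor\V_S$ with the amalgamation property. Each contains $\W$, and therefore lacks the congruence extension property by Lemma~\ref{l:noCEP}. This proves~(i), and~(ii) follows as explained in Section~\ref{s:background}.
\end{proof}

\section{Interpolation without amalgamation}\label{s:DIP}

In this section we prove the two remaining main results.

\begin{mthm}\label{t:B}\
\begin{enumerate}
\item Let $\V$ be a variety of pointed residuated lattices that is semilinear or satisfies $\zr\le x\le\ut$. If $\V$ has the amalgamation property, then it has the congruence extension property.
\item Every axiomatic extension of $\FL$ that is semilinear or extends $\FLw$, and has the Robinson property, has a local deduction theorem.
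\end{enumerate}
\end{mthm}

\begin{mthm}\label{t:C}\
\begin{enumerate}
\item Continuum-many varieties of semilinear residuated lattices, including one generated by a six-element chain, have the deductive interpolation property and lack the amalgamation property.
\item Continuum-many semilinear axiomatic extensions of $\FL$ have the deductive interpolation property and lack the Robinson property.
\end{enumerate}
\end{mthm}

The example in Lemma~\ref{l:noCEP} has a direct product as a subalgebra, and its congruences do not respect the factors of this product. The proof of Theorem~\ref{t:B} rests on the fact that this cannot happen under either of its hypotheses.

\begin{proof}[Proof of Theorem~\ref{t:B}]
It suffices to prove~(i). Let $\m{A}$ be a subalgebra of $\m{B}\in\V$, let $\Theta\in\Con(\m{A})$, and let $\pi\colon\m{A}\to\m{Q}:=\m{A}/\Theta$ be the quotient map. Amalgamate the inclusion $\m{A}\to\m{B}$ with the embedding $\m{A}\to\m{A}\times\m{Q}$, $x\mapsto(x,\pi(x))$. We obtain some $\m{D}\in\V$ containing $\m{A}\times\m{Q}$ as a subalgebra, and an embedding $j\colon\m{B}\to\m{D}$ with $j(x)=(x,\pi(x))$ for $x\in A$. Let $\eta_1$ and $\eta_2$ be the kernels of the two projections of $\m{A}\times\m{Q}$.

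Fix $u,v\in A$ with $(u,v)\notin\Theta$. We will find a $\Psi\in\Con(\m{D})$ that contains $\eta_2$ and separates $(\ut,\pi(u))$ from $(\ut,\pi(v))$. Then $j^{-1}[\Psi]$ contains $\Theta$ and omits $(u,v)$. The intersection of these congruences of $\m{B}$, over all such pairs $(u,v)$, restricts to $\Theta$, as required.

Suppose first that $\V$ is semilinear. Choose $\Psi$ separating the two elements such that $\m{D}/\Psi$ is a chain. The image of $\m{A}\times\m{Q}$ in this chain is a chain, so the restriction of $\Psi$ to $\m{A}\times\m{Q}$ is meet-irreducible, and hence meet-prime. As $\eta_1\cap\eta_2$ is the least congruence, $\Psi$ contains $\eta_1$ or $\eta_2$. It does not contain $\eta_1$, since it separates two elements with the same first coordinate.

Suppose now that $\V$ satisfies $\zr\le x\le\ut$. Put $r:=(\zr,\ut)$ and $s:=(\ut,\zr)$, so that $r\lor s=\ut$ and $r\land s=\zr$ in $\m{D}$. For any $x\in D$, both $rxs$ and $sxr$ lie below $r\land s$, and hence equal $\zr$. So $rx=rx(r\lor s)=rxr$, and similarly $xr=rxr$. In particular, $r$ is central and idempotent. The interval $[r,\ut]$ is therefore a convex normal subalgebra of $\m{D}$, and the corresponding congruence (see~\cite{GJKO07}) is $\Psi=\{(x,y)\mid rx=ry\}$. Its restriction to $\m{A}\times\m{Q}$ is exactly $\eta_2$.
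\end{proof}

For semilinear varieties, Fussner and Metcalfe~\cite{FM24} reduced amalgamation to a property of chains, assuming the congruence extension property. Theorem~\ref{t:B} shows that this assumption is necessary for amalgamation. Deductive interpolation can be reduced to a property of chains without it. The following criterion is a version for chains of Bacsich's algebraic description of interpolation~\cite{Bac75}.

\begin{prop}\label{p:criterion}
A semilinear variety $\V$ of pointed residuated lattices has the deductive interpolation property if and only if the following holds. For all chains $\m{B},\m{C}\in\V$, every subalgebra $\m{A}$ of $\m{B}$, and every homomorphism $k\colon\m{A}\to\m{C}$, there exist
\begin{itemize}
\item a chain $\m{D}\in\V$ and a homomorphism $j\colon\m{B}\to\m{D}$,
\item a subalgebra $\m{E}$ of $\m{D}$ containing $j[A]$, and
\item a surjective homomorphism $p\colon\m{E}\to\m{C}$ with $p(j(x))=k(x)$ for all $x\in A$.
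\end{itemize}
\end{prop}

\begin{proof}
Suppose that the condition holds and that $\Sigma(\ov{x},\ov{y})\models_\V\eps(\ov{y},\ov{z})$. Let $\Pi$ be the set of all consequences of $\Sigma$ in the variables $\ov{y}$. By semilinearity, it suffices to show that any assignment $h$ of $\ov{y},\ov{z}$ into a chain $\m{C}\in\V$ that satisfies $\Pi$ also satisfies $\eps$.

Let $\m{B}_0$ be the algebra presented in $\V$ by generators $\ov{x},\ov{y}$ and relations $\Sigma$, and let $\m{A}_0$ be its subalgebra generated by $\ov{y}$. The equations satisfied by the generators of $\m{A}_0$ are exactly those in $\Pi$, so $h$ induces a homomorphism $\m{A}_0\to\m{C}$. Its image is a chain, so its kernel is meet-irreducible. By Lemma~\ref{l:jonsson}, $\m{B}_0$ has a totally ordered quotient $\m{B}$ such that this homomorphism factors as a map $k\colon\m{A}\to\m{C}$ on the image $\m{A}$ of $\m{A}_0$. Choose $\m{D}$, $j$, $\m{E}$, and $p$ as in the condition.

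Assign to the variables $\ov{x},\ov{y}$ their images in $\m{D}$, and to each $z\in\ov{z}$ an element of $E$ that $p$ maps to $h(z)$. This assignment satisfies $\Sigma$, and hence $\eps$. The variables of $\eps$ take values in $E$, so applying $p$ shows that $h$ satisfies $\eps$.

Conversely, suppose that $\V$ has the deductive interpolation property, and let $\m{A}$, $\m{B}$, $\m{C}$, and $k$ be given. Take disjoint sets of variables $\ov{x}$, $\ov{y}$, and $\ov{z}$ naming the elements of $B\setminus A$, $A$, and $C$, respectively. Let $\Sigma(\ov{x},\ov{y})$ consist of all equations true of the named elements in $\m{B}$. Let $\m{D}_0$ be presented in $\V$ by generators $\ov{x},\ov{y},\ov{z}$ and relations $\Sigma$, and let $\m{E}_0$ be its subalgebra generated by $\ov{y},\ov{z}$. There is a natural homomorphism $j_0\colon\m{B}\to\m{D}_0$, and $j_0[A]\subseteq E_0$.

Consider the assignment into $\m{C}$ that sends the name of $u\in A$ to $k(u)$ and the name of $v\in C$ to $v$. An equation $\eps(\ov{y},\ov{z})$ satisfied by the generators of $\m{E}_0$ follows from $\Sigma$, and so has an interpolant $\Pi(\ov{y})$. This interpolant is true of the named elements of $\m{A}$, so the assignment satisfies $\Pi$, and hence $\eps$. The assignment thus induces a surjective homomorphism $p_0\colon\m{E}_0\to\m{C}$ with $p_0j_0\res{A}=k$. By Lemma~\ref{l:jonsson}, $\m{D}_0$ has a totally ordered quotient $\m{D}$ such that $p_0$ factors through the image $\m{E}$ of $\m{E}_0$. The induced maps $j$ and $p$ are as required.
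\end{proof}

By J\'onsson's Lemma, the chains in a variety generated by finitely many finite chains are homomorphic images of subalgebras of the generators. The criterion then involves only finitely many finite algebras, which gives the following consequence.

\begin{cor}
It is decidable whether the variety generated by a given finite set of finite pointed residuated chains has the deductive interpolation property.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Let $\V$ be the variety generated by $\m{L}$. By J\'onsson's Lemma and Lemma~\ref{l:L}, each chain in $\V$ is isomorphic to a subalgebra of $\m{L}$ or has two elements. Moreover, $\m{L}$ has no two-element subalgebra. We verify the condition of Proposition~\ref{p:criterion} for given $\m{A}$, $\m{B}$, $\m{C}$, and $k$.
\begin{itemize}
\item If $k$ is constant, take $\m{D}=\m{E}=\m{C}$, let $j$ be the constant map $\ut$, and let $p$ be the identity.
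\item If $k$ is surjective, take $\m{D}=\m{B}$ and $\m{E}=\m{A}$, let $j$ be the identity, and let $p=k$.
\item Otherwise, $\m{C}$ has more than two elements, so we may assume that it is a subalgebra of $\m{L}$. Then $k[A]$, and hence also $A$ and $B$, have at least three elements, so we may assume that $\m{B}$ is a subalgebra of $\m{L}$ too. By Lemma~\ref{l:L}(ii), $k$ is injective. Distinct subalgebras of $\m{L}$ have distinct sizes and $k$ preserves the order, so $k$ is an inclusion map. Take $\m{D}=\m{L}$ and $\m{E}=\m{C}$, let $j$ be the inclusion, and let $p$ be the identity.
\end{itemize}
So $\V$ has the deductive interpolation property. Since $\V$ satisfies $x\ld\ut\eq\ut\rd x$, Lemma~\ref{l:join} yields continuum-many varieties $\V\lor\V_S$ with this property. These varieties, like $\V$ itself, are generated by chains and are therefore semilinear. They all contain $\m{L}$, so they lack the congruence extension property by Lemma~\ref{l:L}(iii). By Theorem~\ref{t:B}, none of them has the amalgamation property. This proves~(i), and~(ii) follows as explained in Section~\ref{s:background}.
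\end{proof}

\end{document}
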